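\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{A short proof of the diameter lower bound for the Liouville equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short and self-contained proof of a theorem of Gui and
Li: if $\Delta u+e^{2u}=0$ in $\R^2$, then the metric $e^{2u}\delta$ has diameter
at least $\pi$. The proof uses neither Liouville's representation formula nor
value distribution theory. It rests on one solution of a linear ordinary
differential equation and one first integral.

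We also prove their inequalities for radial supersolutions by calculus in one
variable.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns metrics $g=e^{2u}\delta$ on $\R^2$, where $\delta$ is the
Euclidean metric and $u$ is a classical solution to the Liouville equation
\begin{align}\label{liouville}
\Delta u+e^{2u}=0\quad\mbox{in $\R^2$.}
\end{align}
The distance $d_g$ between two points is the infimum of $\int_\gamma e^u\,ds$ over
piecewise smooth curves $\gamma$ joining them, and $\diam_g(\R^2)=\sup d_g$. We
write $B_r$ for the Euclidean disk of radius $r$ about the origin, and
$A(r)=\int_{B_r}e^{2u}dx$. There are two independent parts, of which the first is
the main one.

\subsection{Diameter estimate for solutions to \eqref{liouville}}
Gui and Li \cite[Theorem 1.1]{GL} proved that $\diam_g(\R^2)\ge\pi$. In Section 2
we reprove this, with one of the two points prescribed.

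\begin{theorem}\label{main}
Let $u$ be a solution to \eqref{liouville} and $g=e^{2u}\delta$. Then
$\sup_{z\in\R^2}d_g(z_0,z)\ge\pi$ for every $z_0\in\R^2$. In particular,
$\diam_g(\R^2)\ge\pi$.
\end{theorem}

The earlier proofs that we know start from Liouville's theorem \cite{Liouville}
that every solution has the form
\begin{align}\label{formula}
u=\ln\frac{2|f'|}{1+|f|^2}
\end{align}
for a locally univalent meromorphic function $f$, the developing function. The
shortest is that of \cite[Proposition 2.2]{GL}: $f$ is a local isometry into the
unit sphere, and by Picard's theorem its image contains antipodal points. The same
formula underlies the later work of Eremenko--Gui--Li--Xu \cite{EGLX} and
Bergweiler--Eremenko--Langley \cite{BEL}, which determines the case of equality
and gives the bound $4\pi/3$ outside two explicit families. Recently
Gui--Li--Wang--Xu \cite{GLWX} classified quasiconcave solutions without
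\eqref{formula}, but they do not treat the diameter in this way.

The argument through $f$ is brief only because it quotes two substantial theorems.
Picard's theorem can be traded for the density of the image of $f$, but one must
still construct $f$ in the whole plane and show that it induces $g$. We need
neither step. Instead we write down a real function $\varphi$ with
\[
0\le\varphi\le1,\qquad \varphi(z_0)=1,\qquad
|\nabla\varphi|^2=e^{2u}\varphi(1-\varphi).
\]
Averaging over circles shows that $\inf\varphi=0$, and the constant $\pi$ then
appears as $\int_0^1dt/\sqrt{t(1-t)}$. There is no distinction between rational
and transcendental $f$, and no spherical geometry.

The starting point of our construction is classical: $u_z^2-u_{zz}$ is
holomorphic, and it serves as the coefficient of a linear equation. This is a
standard route to \eqref{formula} (see \cite{KR} for negative curvature), and the
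same linear equation appears in \cite{EGLX,BEL}. The simplification is that a
single solution of it already gives the distance estimate. Remark \ref{credit}
relates $\varphi$ to known objects.

\subsection{Geometric inequalities for radial supersolutions}
For a radial function $u$, put $l(r)=2\pi re^{u(r)}$,
$R(r)=\int_0^re^{u(\rho)}d\rho$ and $A_\infty=\lim_{r\to\infty}A(r)$. The following
is \cite[Theorem 1.5]{GL}.

\begin{theorem}\label{radial}
Let $u\in C^2(\R^2)$ be radial and satisfy $\Delta u+e^{2u}\le0$. Then:
\begin{enumerate}
\item[(a)] There is $r_0>0$ such that $l$ increases on $(0,r_0)$ and decreases to
$0$ on $(r_0,\infty)$. Moreover $l(r_0)\le2\pi$ and $R(r_0)\le\pi/2$.
\item[(b)] $A\le l\sin R\le l$ for $r\le r_0$.
\item[(c)] $A(A_\infty-A)\le l^2\le4\pi A-A^2$ for $r>0$, and $A_\infty\le4\pi$.
\item[(d)] $A/l\ge(1-\cos R)/\sin R$ and $A_\infty(1-\cos R)\le2A$ for $r>0$. In
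particular, $A\ge A_\infty/2$ if $R\ge\pi/2$.
\item[(e)] $\diam_g(\R^2)\le\pi$.
\end{enumerate}
\end{theorem}

The proof in \cite{GL} adapts the Myers, Heintze--Karcher and Bishop--Gromov
theorems to an incomplete metric, and \cite[Question 8.6]{GL} asks for an analytic
proof. We give one in Section 4, using the classical Sturm comparison with a sine
function.

\section{Diameter lower bound for entire solutions}

We identify $\R^2$ with $\mathbb C$ and translate $z_0$ to the origin. By elliptic
regularity $u$ is smooth. With $\partial_z=\frac12(\partial_x-i\partial_y)$,
equation \eqref{liouville} reads $u_{z\bar z}=-\frac14e^{2u}$.

We use the elementary fact that if $Q$ is entire, then $w''=Qw$ has an entire
solution with any given $w(0)=\alpha$ and $w'(0)=\beta$. (Take $w=\sum w_n$, where
$w_0=\alpha+\beta z$ and $w_{n+1}(z)=\int_0^z(z-\zeta)Q(\zeta)w_n(\zeta)\,d\zeta$.
On a disk $B_r$ where $|Q|\le M$ and $|w_0|\le C$, induction gives
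$|w_n|\le CM^n|z|^{2n}/(2n)!$.)

\begin{lemma}\label{key}
There is an entire function $w$ such that $\varphi=e^u|w|^2$ satisfies
$\varphi(0)=1$, $0\le\varphi\le1$ and
\begin{align}\label{eikonal}
|\nabla\varphi|^2=e^{2u}\varphi(1-\varphi).
\end{align}
\end{lemma}

\begin{proof}
The function $Q=u_z^2-u_{zz}$ is entire, because
$Q_{\bar z}=-\frac12u_ze^{2u}+\frac14(e^{2u})_z=0$. Let $w$ solve $w''=Qw$ with
$w(0)=e^{-u(0)/2}$ and $w'(0)=-u_z(0)w(0)$, and put $p=w'+u_zw$. Thus
$\varphi(0)=1$ and $p(0)=0$. Since $(\bar w)_z=0$, we have
\[
\varphi_z=e^u\bar wp,\qquad
(e^{-u}p)_z=e^{-u}(w''-Qw)=0,\qquad
(\bar p)_z=u_{z\bar z}\bar w=-\tfrac14e^{2u}\bar w.
\]
Hence
\[
\left(\varphi+4e^{-u}p\bar p\right)_z=e^u\bar wp-e^u\bar wp=0.
\]
A real function with vanishing $z$-derivative is constant, so
$\varphi+4e^{-u}|p|^2\equiv1$. Therefore $0\le\varphi\le1$, and
$|\nabla\varphi|^2=4|\varphi_z|^2=4e^{2u}|w|^2|p|^2=e^{2u}\varphi(1-\varphi)$.
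\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First we show that $\inf\varphi=0$. This is clear if $w$ has a zero. Otherwise
$\ln|w|$ is harmonic, so $\Delta\ln\varphi=\Delta u=-e^{2u}$. By the divergence
theorem, the mean $m(r)$ of $\ln\varphi$ over $\partial B_r$ satisfies
\begin{align}\label{mean}
2\pi r\,m'(r)=-A(r).
\end{align}
Since $A(r)\ge A(1)>0$ for $r\ge1$, we get $m(r)\to-\infty$, and again
$\inf\varphi=0$.

Next, for $\epsilon>0$ the function
$\int_{\varphi(z)}^1\big(t(1-t)+\epsilon\big)^{-1/2}dt$ of $z$ is smooth and
vanishes at $0$. By \eqref{eikonal}, its gradient has length at most $e^u$.
Integrating along any curve from $0$ to $z$ and letting $\epsilon\to0$, we obtain
\begin{align}\label{distance}
d_g(0,z)\ge\int_{\varphi(z)}^1\frac{dt}{\sqrt{t(1-t)}}=2\arccos\sqrt{\varphi(z)}.
\end{align}
As $\inf\varphi=0$, the supremum of the right-hand side is $\pi$.
\end{proof}

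The next two remarks are not needed for the proof.

\begin{remark}\label{quantitative}
The argument also tells how far one has to go. With
$T(\rho)=\frac1{4\pi}\int_0^\rho A(r)\,\frac{dr}r$, we have
\begin{align}\label{local}
\max_{|z|\le\rho}d_g(0,z)\ge2\arccos e^{-T(\rho)}.
\end{align}
Indeed, if $w$ vanishes somewhere in $\overline{B_\rho}$, then \eqref{distance}
gives the better bound $\pi$. If not, \eqref{mean} and $m(0)=0$ give
$m(\rho)=-2T(\rho)$, so $\varphi\le e^{-2T(\rho)}$ at some point of
$\partial B_\rho$.
\end{remark}

\begin{remark}\label{credit}
If $f$ in \eqref{formula} is normalized by $f(0)=0$, then $-2Q$ is its Schwarzian
derivative, $|w|^2=1/(2|f'|)$ and $\varphi=1/(1+|f|^2)$. So \eqref{distance}
recovers the estimate $d_g(0,z)\ge2\arctan|f(z)|$, which is the geometric idea of
\cite{GL}. The function $-\ln\varphi$ is a constant multiple of Calabi's diastasis
\cite{Calabi}, and \eqref{eikonal} is the familiar first integral of Obata's
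equation \cite{Obata} for $2\varphi-1$. Finally, $T$ is the Ahlfors--Shimizu
characteristic of $f$, and \eqref{mean} is the case without poles of their form of
the first main theorem \cite[Chapter 1]{Hayman}.
\end{remark}

\section{Examples}

Both alternatives in the proof of Theorem \ref{main} occur.

\begin{example}
Let $u=\ln\frac2{1+|z|^2}$. Then $Q=0$, $w=1/\sqrt2$ and $\varphi=1/(1+|z|^2)$, so
$\varphi$ has no zero. The segment from $0$ to $z$ has length $2\arctan|z|$, and
$e^{-2T(\rho)}=1/(1+\rho^2)$. Hence \eqref{distance} and \eqref{local} are
equalities. Here $(\R^2,g)$ is a punctured unit sphere, so the constant $\pi$ is
sharp.
\end{example}

\begin{example}
Let $u=\ln(\sech x)$. Then $Q=\frac14$, $w=\cosh(z/2)$ and
$\varphi=\frac12(1+\sech x\cos y)$, which vanishes at $i\pi$. The segment from $0$
to $i\pi$ has length $\pi$, so \eqref{distance} gives $d_g(0,i\pi)=\pi$.
\end{example}

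\section{Inequalities for radial supersolutions}

\begin{proof}[Proof of Theorem \ref{radial}]
Take $s=R(r)\in[0,S)$ as the variable, where $S=R(\infty)$, and put
\[
y(s)=re^{u(r)}=\frac l{2\pi},\qquad a(s)=\int_0^sy\,dt=\frac A{2\pi},\qquad
a_\infty=\frac{A_\infty}{2\pi}.
\]
Then $y'=1+ru_r$ and $y''=re^{-u}\Delta u\le-y$. Also $y(0)=0$, $y'(0)=1$, and
$y>0$ on $(0,S)$. If $s,t\in[0,S)$ and $|t-s|\le\pi$, then
$\int_s^t\sin(t-\tau)(y''+y)(\tau)\,d\tau\le0$. After integration by parts this
becomes
\begin{align}\label{sturm}
y(t)\le y(s)\cos(t-s)+y'(s)\sin(t-s).
\end{align}
Taking $s=0$ gives $y(t)\le\sin t$. Since $y>0$, this forces $S\le\pi$, and so
\eqref{sturm} holds for all $s,t\in[0,S)$.

(a) The function $y$ is strictly concave with $0<y\le1$ on $(0,S)$, so it has a
limit at $S$. The limit is $0$, because $\int ds/y=\int dr/r$ diverges at that
end. Hence $y$ increases up to a point $s_0=R(r_0)$ and then decreases to $0$.
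Taking $s=s_0$ and $t=0$ in \eqref{sturm} gives $\cos s_0\ge0$, so $s_0\le\pi/2$.

(b) For $t\le s\le s_0$ we have $y'(s)\ge0$, and \eqref{sturm} gives
$y(t)\le y(s)\cos(t-s)$. Integrating over $t\in[0,s]$, we get $a\le y\sin s$.

(c) The upper bound is the computation of \cite{GL} in the variable $s$. Since
$a\le-\int_0^sy''dt=1-y'$, we have $(2a-a^2-y^2)'=2y(1-a-y')\ge0$. Thus
$y^2\le2a-a^2$, and consequently $a_\infty\le2$.

For the lower bound, fix $s\in(0,S)$ and write $y(s)=k\sin\xi$, $y'(s)=k\cos\xi$
with $k>0$ and $0<\xi<\pi$. Then \eqref{sturm} reads $y(t)\le k\sin(\xi+t-s)$.
Since $y>0$, by continuity $\xi+t-s$ stays in $(0,\pi)$ for $0<t<S$. Integrating
on each side of $s$ gives $a\le k(1-\cos\xi)$ and $a_\infty-a\le k(1+\cos\xi)$.
Multiplying, we get $a(a_\infty-a)\le y^2$.

(d) Taking $t=0$ in \eqref{sturm} gives $y'\sin s\le y\cos s$, so $y/\sin s$ is
nonincreasing. Therefore
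\[
a\ge\frac y{\sin s}(1-\cos s),\qquad a_\infty-a\le\frac y{\sin s}(1+\cos s).
\]
The first inequality is the bound for $A/l$. Together they give
$(a_\infty-a)(1-\cos s)\le a(1+\cos s)$, that is, $a_\infty(1-\cos s)\le2a$.

(e) As in \cite{GL}, we join two points at levels $s_1,s_2$ either through the
origin, or by two rays and an arc of a large circle. Since $l\to0$, their distance
is at most $\min\{s_1+s_2,\,2S-s_1-s_2\}\le S\le\pi$.
\end{proof}

\section{A remark and an unsolved problem}

Theorem \ref{main} fails for supersolutions. By Lytchak \cite{Lytchak}, the
diameter of a supersolution of finite area can be any number in $(0,2\pi)$. For
subsolutions $Q$ need not be holomorphic, so our proof does not apply, and we do
not know the answer to the following question.

\begin{question}
Suppose that $\Delta u+e^{2u}\ge0$ in $\R^2$ and $g=e^{2u}\delta$. Must
$\diam_g(\R^2)$ be at least $\pi$?
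\end{question}

\end{document}
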